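\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\ox}{\otimes}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\der}{\partial}
\newcommand{\kk}{{\langle k\rangle}}
\newcommand{\nn}{{\langle n\rangle}}

\title[A short proof of the duality for KZ and dynamical equations]
{A Short Proof of the Duality for\\
Knizhnik--Zamolodchikov and Dynamical Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tarasov and Varchenko proved that the $(\gl_k,\gl_n)$ duality interchanges
the Knizhnik--Zamolodchikov and dynamical operators, differential as well as
difference. We give an elementary proof of their theorem. The main step, the
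identification of the rational $R$-matrix with a series in generators of the
dual Lie algebra, follows from one commutation relation and its transpose.
\end{abstract}

\maketitle

\section*{Introduction}

The Knizhnik--Zamolodchikov (KZ) equations and their difference version, the
qKZ equations \cite{FR}, are equations in variables $z_1,\dots,z_n$ for a
function with values in a tensor product of $n$ modules over a Lie algebra.
For $\gl_k$ they contain parameters $\la_1,\dots,\la_k$. The dependence on
these parameters is governed by compatible systems, the differential (DD) and
difference (qDD) dynamical equations, see \cite{FMTV}, \cite{TV1}, \cite{TV2}.

Polynomials in the entries of a $k\times n$ matrix form both an $n$-fold
tensor product of $\gl_k$-modules and a $k$-fold tensor product of
$\gl_n$-modules. Extending an observation of Toledano Laredo \cite{TL},
Tarasov and Varchenko proved that on this space the KZ and qKZ operators of
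either Lie algebra are the DD and qDD operators of the other, up to explicit
factors in the difference case \cite[Theorem~5.8]{TV2}. The substantial part
of the result is \cite[Theorem~5.9]{TV2}. It says that the rational $R$-matrix
for two symmetric powers is a multiple of the series $B(t)$ from which the qDD
operators are built.

The proof in \cite{TV2} diagonalizes both operators. The space is decomposed
into irreducibles for each Lie algebra, the summands are matched by means of
Casimir elements, and the two spectra are taken from \cite{TV1} and from
\cite{KRS}, \cite{KR}. The analogues for exterior powers, due to Tarasov and
Uvarov \cite{TU} and, for quantum groups, to Dalipi and Felder \cite{DF}, also
rest on the eigenvalues of the $R$-matrix. Khoroshkin and Nazarov \cite{KN}
explained the correspondence in another way, through Yangian actions on
coinvariants, parabolic induction, and Zhelobenko operators for Mickelsson
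algebras.

In this paper we prove both theorems, for all $k$ and $n$, using only
commutators of vector fields. The $R$-matrix is required to intertwine two
operators, and each of them is a product of two factors. The series $B(t)$ can
be moved through one factor at a time, at the cost of a shift of $t$ by one.
The first move is a short calculation, the second is its transpose, and the
first also yields the normalizing factor. Thus no decomposition into
irreducibles, spectral formula, Yangian action or hypergeometric summation is
needed, and no step of the proof relies on a cited result.

Two earlier ideas are close to our argument. The relation for the first move
is in substance the compatibility of the dynamical Weyl group with tensor
products \cite{TV1}, \cite{EV}, for a two-dimensional factor; see the remark
after Lemma~\ref{shift}. Checking the defining relation of an $R$-operator
directly in variables and derivatives is the method of \cite{CK}, \cite{K},
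where the operator is a contour integral of shift operators. Our contribution
is the observation that this one relation for $B(t)$ gives both the
intertwining property and the normalization.

Sections 1--4 fix the notation and define the operators, with the conventions
of \cite{TV2}. The duality is stated and proved in Section~5, see
Theorems~\ref{main} and~\ref{BR}.

\section{Basic notation}

The matrix units of $\gl_k$ are denoted by $e_{ab}$. Write $V_\bullet$ for the
ring $\C[x_1,\dots,x_k]$ on which $e_{ab}$ acts as $x_a\,\der/\der x_b$. Its
homogeneous component $V_p$ of degree $p$ is an irreducible $\gl_k$-module
with highest weight vector $x_1^p$.

In a tensor product, $g_{(i)}$ stands for $g$ acting in the $i$-th factor, and
$(g\ox g')_{(ij)}=g_{(i)}\,g'_{(j)}$. A generator without such a subscript
acts diagonally: $e_{ab}=\sum_i(e_{ab})_{(i)}$.

Throughout, $\ka$ is a nonzero complex number, $z=(z_1,\dots,z_n)$ and
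$\la=(\la_1,\dots,\la_k)$. We abbreviate $z_{ij}=z_i-z_j$ and
$\la_{ab}=\la_a-\la_b$. The shift of a variable $u$ by $\ka$ is denoted by
$T_u$, so that $(T_uf)(u)=f(u+\ka)$. Identities that contain the variable $t$
are identities of rational functions of $t$.

\section{Knizhnik--Zamolodchikov and differential dynamical operators}

Put
\[
\Omega=\sum_{a,b}e_{ab}\ox e_{ba},\qquad
\Omega^+=\frac12\sum_a e_{aa}\ox e_{aa}+\sum_{a<b}e_{ab}\ox e_{ba},\qquad
\Omega^-=\Omega-\Omega^+ .
\]
The operators below act on functions of $z,\la$ with values in a tensor
product of $n$ modules over $\gl_k$. The \emph{rational} and
\emph{trigonometric KZ operators} are, for $i=1,\dots,n$,
\begin{align*}
\nabla_{z_i}(z;\la)&=\ka\frac{\der}{\der z_i}-\sum_a\la_a(e_{aa})_{(i)}
-\sum_{j\ne i}\frac{\Omega_{(ij)}}{z_{ij}},\\
\widehat\nabla_{z_i}(z;\la)&=\ka z_i\frac{\der}{\der z_i}
-\sum_a\Bigl(\la_a-\frac{e_{aa}}2\Bigr)(e_{aa})_{(i)}
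-\sum_{j\ne i}\frac{z_i\,\Omega^+_{(ij)}+z_j\,\Omega^-_{(ij)}}{z_{ij}}.
\end{align*}
The \emph{rational} and \emph{trigonometric DD operators} are, for
$a=1,\dots,k$,
\begin{align*}
D_{\la_a}(z;\la)&=\ka\frac{\der}{\der\la_a}-\sum_i z_i(e_{aa})_{(i)}
-\sum_{b\ne a}\frac{e_{ab}e_{ba}-e_{aa}}{\la_{ab}},\\
\widehat D_{\la_a}(z;\la)&=\ka\la_a\frac{\der}{\der\la_a}+\frac{e_{aa}^2}2
-\sum_i z_i(e_{aa})_{(i)}-\sum_b\sum_{i<j}(e_{ab})_{(i)}(e_{ba})_{(j)}
-\sum_{b\ne a}\frac{\la_b}{\la_{ab}}\,(e_{ab}e_{ba}-e_{aa}).
\end{align*}

\section{Rational difference dynamical operators}

For $a\ne b$ let
\begin{equation}\label{B}
B_{ab}(t)=\sum_{s\ge0}e_{ba}^s\,e_{ab}^s
\prod_{r=1}^s\frac1{r\,(t-e_{aa}+e_{bb}-r)}.
\end{equation}
This series commutes with $e_{11},\dots,e_{kk}$. It acts on any module that is
a sum of weight subspaces and on which $e_{ab}$ is locally nilpotent. If the
module is finite-dimensional, then $B_{ab}(t)\to1$ as $t\to\infty$, so
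$B_{ab}(t)$ is invertible as a rational function. The \emph{qDD operators} are
$Q_{\la_a}(z;\la)=X_a(z;\la)\,T_{\la_a}$, where
\begin{equation}\label{X}
\begin{split}
X_a(z;\la)={}&\bigl(B_{ak}(\la_{ak})\cdots B_{a,a+1}(\la_{a,a+1})\bigr)^{-1}\\
&\times\prod_{i=1}^n\bigl(z_i^{-e_{aa}}\bigr)_{(i)}\,
B_{1a}(\la_{1a}-\ka)\cdots B_{a-1,a}(\la_{a-1,a}-\ka).
\end{split}
\end{equation}

\section{Rational difference Knizhnik--Zamolodchikov operators}

The \emph{rational $R$-matrix} for $V_p\ox V_q$ is the rational function
$R(t)$ with values in $\operatorname{End}(V_p\ox V_q)$ such that, for all
$a,b$,
\begin{gather}
\bigl[R(t),\,e_{ab}\ox1+1\ox e_{ab}\bigr]=0,\label{Rinv}\\
R(t)\Bigl(t\,e_{ab}\ox1+\sum_c e_{ac}\ox e_{cb}\Bigr)
=\Bigl(t\,e_{ab}\ox1+\sum_c e_{cb}\ox e_{ac}\Bigr)R(t),\label{Rdef}\\
R(t)\,(x_1^p\ox x_1^q)=x_1^p\ox x_1^q .\label{Rnorm}
\end{gather}
These are the conditions that specify it in \cite[Section~4]{TV2}. A solution
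will be exhibited in the proof of Theorem~\ref{BR}. Uniqueness is standard,
and we recall the reason.

\begin{lemma}\label{unique}
Conditions \eqref{Rinv}--\eqref{Rnorm} have at most one rational solution.
\end{lemma}

\begin{proof}
Suppose that two solutions differ, and let $S\ne0$ be the leading Laurent
coefficient of their difference at $t=\infty$. By \eqref{Rdef}, $S$ commutes
with all $e_{ab}\ox1$, and then by \eqref{Rinv} with all $1\ox e_{ab}$. By
\eqref{Rnorm}, $S$ kills $x_1^p\ox x_1^q$, which generates $V_p\ox V_q$ under
these operators. Hence $S=0$, a contradiction.
\end{proof}

Summing over $p,q$ gives an operator $R(t)$ on $V_\bullet\ox V_\bullet$, and
we write $R_{ij}(t)=R(t)_{(ij)}$. The \emph{qKZ operators} on
$V_\bullet^{\ox n}$-valued functions are $Z_{z_i}(z;\la)=K_i(z;\la)\,T_{z_i}$,
where
\begin{equation}\label{Ki}
\begin{split}
K_i(z;\la)={}&\bigl(R_{in}(z_{in})\cdots R_{i,i+1}(z_{i,i+1})\bigr)^{-1}\\
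&\times\prod_{a=1}^k\bigl(\la_a^{-e_{aa}}\bigr)_{(i)}\,
R_{1i}(z_{1i}-\ka)\cdots R_{i-1,i}(z_{i-1,i}-\ka).
\end{split}
\end{equation}

\section{$(\gl_k,\gl_n)$ duality}

From now on a superscript $\kk$ or $\nn$ shows whether an object belongs to
$\gl_k$ or to $\gl_n$. Let $P_{kn}$ be the ring of polynomials in the entries
of a $k\times n$ matrix $(x_{ai})$, and let $\der_{ai}=\der/\der x_{ai}$.
Grouping the variables by columns identifies $P_{kn}$ with
$(V_\bullet^\kk)^{\ox n}$, and grouping them by rows identifies it with
$(V_\bullet^\nn)^{\ox k}$. The sign $\simeq$ means equality of operators on
$P_{kn}$, or on $P_{kn}$-valued functions. Thus
\begin{equation}\label{act}
(e^\kk_{ab})_{(i)}\simeq x_{ai}\der_{bi},\qquad
(e^\nn_{ij})_{(a)}\simeq x_{ai}\der_{aj}.
\end{equation}

When two rows $a\ne b$ are fixed, we write $x_i=x_{ai}$, $y_i=x_{bi}$ and
$B(t)=B^\kk_{ab}(t)$. The elements $e^\kk_{ab}$, $e^\kk_{ba}$ and
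$e^\kk_{aa}-e^\kk_{bb}$ then act as
\[
E=\sum_{i=1}^n x_i\der_{y_i},\qquad F=\sum_{i=1}^n y_i\der_{x_i},\qquad
H=\sum_{i=1}^n(x_i\der_{x_i}-y_i\der_{y_i}).
\]
We have $[F,x_i]=y_i$, $[F,y_i]=0$, $[E,F]=H$ and $[H,F]=-2F$. Induction on
$s\ge1$ gives
\begin{equation}\label{comm}
[F^s,x_i]=s\,y_iF^{s-1},\qquad [E,F^s]=s\,F^{s-1}(H-s+1).
\end{equation}
Since $E$ lowers the degree in $y_1,\dots,y_n$, the series $B(t)$ also acts on
the larger ring $P_{kn}[x_1^{-1}]$.

\begin{lemma}\label{shift}
For $i=1,\dots,n$ the following relations hold on $P_{kn}$:
\begin{align}
t\,B(t)\,x_i&=(t\,x_i+y_iE)\,B(t-1),\label{up}\\
t\,\der_{x_i}B(t)&=B(t-1)\,(t\,\der_{x_i}+F\der_{y_i}).\label{down}
\end{align}
Relation \eqref{up} holds on $P_{kn}[x_1^{-1}]$ as well.
\end{lemma}

\begin{proof}
Let $f\in P_{kn}[x_1^{-1}]$ be a monomial and $Hf=hf$, so that
$Hx_if=(h+1)x_if$. Put $c_s=\prod_{r=1}^s\bigl(r\,(t-h-1-r)\bigr)^{-1}$. By
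\eqref{B},
\[
B(t-1)f=\sum_{s\ge0}c_sF^sE^sf,\qquad B(t)\,x_if=\sum_{s\ge0}c_sF^sE^sx_if .
\]
Since $E$ commutes with $x_i$ and $HE^sf=(h+2s)E^sf$, formulae \eqref{comm}
give
\begin{align*}
B(t)\,x_if-x_iB(t-1)f&=y_i\sum_{s\ge1}s\,c_s\,F^{s-1}E^sf,\\
E\,B(t-1)f&=\sum_{s\ge1}\bigl(c_{s-1}+s\,(h+s+1)\,c_s\bigr)F^{s-1}E^sf .
\end{align*}
As $c_{s-1}=s\,(t-h-1-s)\,c_s$, the coefficient in the last sum equals
$t\,s\,c_s$. This proves \eqref{up}.

Consider the symmetric bilinear form $(f,g)=\bigl(f(\der)g\bigr)(0)$ on
$P_{kn}$. It is nondegenerate, because the monomials are orthogonal and have
nonzero squares. Transposition with respect to this form exchanges each
variable with the corresponding derivative. So it exchanges $E$ with $F$,
fixes the commuting operators $H$ and $F^sE^s$, and therefore fixes $B(t)$.
The transpose of \eqref{up} is \eqref{down}.
\end{proof}

\begin{remark}
The variables $x_i,y_i$ span a two-dimensional $\mathfrak{sl}_2$-module, and
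$x_i+t^{-1}y_iE$ plays the part of the fusion operator in the tensor product
rule of \cite{TV1}, \cite{EV}. At $t=0$ the calculation of $E\,B(t-1)$ is
formally the classical proof that $E$ annihilates the extremal projector, see
\cite{AST}, \cite{Zh}.
\end{remark}

Define
\[
C^\kk_{ab}(t)=\frac{\Gamma(t+1)\,\Gamma(t-e^\kk_{aa}+e^\kk_{bb})}
{\Gamma(t-e^\kk_{aa})\,\Gamma(t+e^\kk_{bb}+1)},\qquad
N^\kk_a(\la)=\prod_{b<a}C^\kk_{ba}(\la_{ba}-\ka)\,
\prod_{b>a}C^\kk_{ab}(\la_{ab})^{-1},
\]
and define $C^\nn_{ij}(t)$ and $N^\nn_i(z)$ by the same formulae for $\gl_n$.
On polynomials of degree $p$ in the $a$-th row and degree $q$ in the $b$-th
row,
\begin{equation}\label{C}
C^\kk_{ab}(t)=\prod_{r=0}^p\frac{t-r}{t+q-r}.
\end{equation}

\begin{theorem}[{\cite[Theorem~5.8]{TV2}}]\label{main}
For all $i=1,\dots,n$ and $a=1,\dots,k$,
\begin{align}
\nabla^\kk_{z_i}(z;\la)&\simeq D^\nn_{z_i}(\la;z),&
D^\kk_{\la_a}(z;\la)&\simeq\nabla^\nn_{\la_a}(\la;z),\label{nD}\\
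\widehat\nabla^\kk_{z_i}(z;\la)&\simeq\widehat D^\nn_{z_i}(\la;z),&
\widehat D^\kk_{\la_a}(z;\la)&\simeq\widehat\nabla^\nn_{\la_a}(\la;z),
\label{hD}\\
Z^\kk_{z_i}(z;\la)&\simeq N^\nn_i(z)\,Q^\nn_{z_i}(\la;z),&
N^\kk_a(\la)\,Q^\kk_{\la_a}(z;\la)&\simeq Z^\nn_{\la_a}(\la;z).\label{ZQ}
\end{align}
\end{theorem}

\begin{proof}
Exchanging rows with columns and $z$ with $\la$ swaps the two formulae in each
line, so we treat those on the left. Put $d_{ai}=x_{ai}\der_{ai}$. By
\eqref{act}, both $(e^\kk_{aa})_{(i)}$ and $(e^\nn_{ii})_{(a)}$ act as
$d_{ai}$, and for $j\ne i$
\begin{equation}\label{quad}
(e^\kk_{ab})_{(i)}(e^\kk_{ba})_{(j)}\simeq x_{ai}x_{bj}\der_{bi}\der_{aj}
\simeq(e^\nn_{ij})_{(a)}(e^\nn_{ji})_{(b)}-\delta_{ab}\,d_{ai}.
\end{equation}
The sum over $a,b$ is
$\Omega_{(ij)}\simeq e^\nn_{ij}e^\nn_{ji}-e^\nn_{ii}$, which proves
\eqref{nD}.

Together with $z_i\Omega^++z_j\Omega^-=z_{ij}\Omega^++z_j\Omega$, the same
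identity shows that
\[
\widehat\nabla^\kk_{z_i}(z;\la)-\widehat D^\nn_{z_i}(\la;z)\simeq
\frac12\sum_{a,j}d_{aj}d_{ai}-\sum_{j\ne i}\Omega^+_{(ij)}
-\frac12\Bigl(\sum_a d_{ai}\Bigr)^2
+\sum_j\sum_{a<b}(e^\nn_{ij})_{(a)}(e^\nn_{ji})_{(b)}.
\]
The terms with $j\ne i$ cancel by \eqref{quad} and the definition of
$\Omega^+$. What remains is
$\frac12\sum_a d_{ai}^2-\frac12(\sum_a d_{ai})^2+\sum_{a<b}d_{ai}d_{bi}=0$.
This proves \eqref{hD}.

For \eqref{ZQ}, use Theorem~\ref{BR} below to replace each factor $R^\kk$ in
\eqref{Ki} by $B^\nn C^\nn$. The factors $C^\nn$ are functions of
$e^\nn_{11},\dots,e^\nn_{nn}$, so they commute with all $B^\nn$ and all
$d_{ai}$. Collected on the left, they give $N^\nn_i(z)$. The remaining product
is $X^\nn_i(\la;z)$, see \eqref{X}, since the middle factor of both
$K^\kk_i(z;\la)$ and $X^\nn_i(\la;z)$ acts as $\prod_a\la_a^{-d_{ai}}$.
\end{proof}

\begin{remark}
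The preceding proof writes out the verification indicated in \cite{TV2}. The
departure from that paper is in the proof of the next theorem.
\end{remark}

\begin{theorem}[{\cite[Theorem~5.9]{TV2}}]\label{BR}
For all $a\ne b$ and $i\ne j$,
\[
B^\kk_{ab}(t)\,C^\kk_{ab}(t)\simeq R^\nn_{ab}(t),\qquad
R^\kk_{ij}(t)\simeq B^\nn_{ij}(t)\,C^\nn_{ij}(t).
\]
\end{theorem}

\begin{proof}
By the symmetry between rows and columns we need only the first formula. Its
two sides involve only the rows $a$ and $b$, so we work in
$\C[x_1,\dots,x_n,y_1,\dots,y_n]=V^\nn_\bullet\ox V^\nn_\bullet$. The operator
$B(t)$ preserves each subspace $V^\nn_p\ox V^\nn_q$, and $C^\kk_{ab}(t)$ acts
there as the scalar \eqref{C}. By Lemma~\ref{unique} it is enough to check
conditions \eqref{Rinv}--\eqref{Rnorm}, written for $\gl_n$, for their
product.

The operators $E,F,H$ commute with every $x_i\der_{x_j}+y_i\der_{y_j}$. Hence
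so does $B(t)$, which gives \eqref{Rinv}.

For any $i,j$ the two operators in \eqref{Rdef} factorize:
\begin{align*}
t\,e^\nn_{ij}\ox1+\sum_l e^\nn_{il}\ox e^\nn_{lj}
&=t\,x_i\der_{x_j}+\sum_l x_i\der_{x_l}\,y_l\der_{y_j}
=x_i\,(t\,\der_{x_j}+F\der_{y_j}),\\
t\,e^\nn_{ij}\ox1+\sum_l e^\nn_{lj}\ox e^\nn_{il}
&=t\,x_i\der_{x_j}+\sum_l x_l\der_{x_j}\,y_i\der_{y_l}
=(t\,x_i+y_iE)\,\der_{x_j}.
\end{align*}
Applying \eqref{up} and then \eqref{down}, we obtain \eqref{Rdef}:
\begin{align*}
B(t)\,x_i\,(t\,\der_{x_j}+F\der_{y_j})
&=t^{-1}(t\,x_i+y_iE)\,B(t-1)\,(t\,\der_{x_j}+F\der_{y_j})\\
&=(t\,x_i+y_iE)\,\der_{x_j}\,B(t).
\end{align*}

Finally, fix $q\ge0$ and put $v_p=x_1^py_1^q$ for $p\ge-1$. Each $F^sE^sv_p$
is a multiple of $v_p$, so $B(t)v_p=\beta_p(t)v_p$ for a scalar $\beta_p(t)$.
For $s\ge1$ the vector $E^sv_{-1}$ is either zero or a polynomial of degree
$s-1$ in $x_1,\dots,x_n$, so $F^s$ kills it. Thus $\beta_{-1}(t)=1$. Since
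$y_1Ev_p=q\,v_{p+1}$, relation \eqref{up} with $i=1$, applied to $v_p$, reads
$t\,\beta_{p+1}(t)=(t+q)\,\beta_p(t-1)$. Therefore
\[
\beta_p(t)=\prod_{r=0}^p\frac{t+q-r}{t-r}.
\]
This is the reciprocal of \eqref{C}, which gives \eqref{Rnorm}.
\end{proof}

\end{document}
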